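# The hook formula for Ariki–Koike Schur elements, by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chlouveraki–Jacon cancellation-free formula for the Schur elements of the Ariki–Koike algebra. It uses no earlier formula for these elements. We collect the weights of the multipartitions covering a given one into a rational function. The definition of the trace gives all the zeros of this function, and hence determines it. One residue and one telescoping product then give the formula.

## 1. Introduction

### The theorem

Let $q,Q_0,\dots,Q_{l-1}$ be units of a commutative domain. The Ariki–Koike algebra $H_n$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and

$$\prod_{s=0}^{l-1}(T_0-Q_s)=0,\qquad (T_k-q)(T_k+1)=0\quad(1\le k<n).$$

It has a canonical trace $\tau$, recalled in §2. Over a field for which $H_n$ is split semisimple, the irreducible characters $\chi^\lambda$ are indexed by the $l$-partitions $\lambda=(\lambda^0,\dots,\lambda^{l-1})$ of $n$. The *Schur elements* $s_\lambda$ are defined by $\tau=\sum_\lambda \chi^\lambda/s_\lambda$.

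A prime denotes the conjugate partition. For a node $(i,j)$ of $\lambda^s$ and $0\le t<l$, the *generalised hook length* is

$$h^{st}_{ij}=\lambda^s_i-i+(\lambda^t)'_j-j+1 .$$

Let $\bar\lambda$ be the partition formed by all the parts of all the $\lambda^s$, and put

$$N(\lambda)=\sum_{i\ge1}(i-1)\bar\lambda_i=\sum_{j\ge1}\binom{\sum_t(\lambda^t)'_j}{2}.$$

**Theorem** (Chlouveraki–Jacon [CJ, Theorem 3.2]). *Let $F$ be any field, and let $q,Q_0,\dots,Q_{l-1}\in F^\times$ be such that $H_n$ is split semisimple. For every $l$-partition $\lambda$ of $n$, the Schur element $s_\lambda$ equals*

$$S_\lambda:=(-1)^{n(l-1)}q^{-N(\lambda)}\prod_{s}\prod_{(i,j)\in\lambda^s}\Big([h^{ss}_{ij}]_q\prod_{t\ne s}\big(q^{h^{st}_{ij}}Q_sQ_t^{-1}-1\big)\Big),$$

*where $[h]_q=1+q+\dots+q^{h-1}$.*

For $q\neq1$ we can rewrite this as

$$S_\lambda=q^{-N(\lambda)}(1-q)^{-n}P_\lambda,\qquad P_\lambda=\prod_{s,t}\ \prod_{(i,j)\in\lambda^s}\big(1-q^{h^{st}_{ij}}Q_s/Q_t\big). \tag{1}$$

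This is the other form given in [CJ], with the signs absorbed into the factors.

### Previous proofs

The Schur elements were first computed, as quotients of products, by Geck, Iancu and Malle [GIM] using Markov traces. Mathas [Ma] computed them independently by constructing matrix units from a cellular basis. I know of two routes to the cancellation-free formula.

* The proof in [CJ], which first appeared in [Ch], starts from Mathas's formula. It transforms the factor attached to each pair of components by induction. It also needs a lemma on the contents of rim nodes, and a symmetry taken from the formula of [GIM].
* Ogievetsky and Poulain d'Andecy [OP, §6.3] compute the weights of a family of traces that includes $\tau$. They rely on their fusion formula for the primitive idempotents and on an inductive basis adapted to it.

Zhao [Zh] proves the analogous formula for the degenerate algebra.

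### What is new

The theorem is known; the contribution is the proof. Its new step is the proof of the Proposition in §3, which reads the recursion for the Schur elements directly from the definition of $\tau$. The point is that **the equation $\tau(H_nT_n)=0$ makes a generating function for the weights vanish at every removable node**.

This half-page argument replaces the main theorems of [GIM] and [Ma] in the first route, and the fusion formula in the second. It needs no off-diagonal matrix entry and no norm of a seminormal vector. The remaining combinatorics (§4) is also shorter than in [CJ]. We always remove a node from the rightmost column, so neither the rim lemma nor the symmetry argument is needed.

Several ideas are borrowed.

* Obtaining idempotents by interpolation in commuting elements goes back to Jucys and Murphy.
* For $l=1$, the rational function in §3 is a multiplicative version of the one defining Kerov's transition measure [K1, K2].
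* Expressing a ratio of hook products through the corners of a diagram is a standard device; see [K2, Ba], and [IMO] for Hecke algebras of type $A$. Sorting the changed hooks by row and column is also done in [CJ].

## 2. Background

Put $L_1=T_0$ and $L_{k+1}=q^{-1}T_kL_kT_k$. The quadratic relation gives

$$T_kL_{k+1}-L_kT_k=(q-1)L_{k+1}. \tag{2}$$

Until §5 the parameters are indeterminates, and we work over $K=\mathbb Q(q,Q_0,\dots,Q_{l-1})$. We set $H_0=K$.

The *residue* of the node $(i,j)$ in component $s$ is $q^{j-i}Q_s$. For an $l$-partition $\mu$, let $A$ and $R$ be the sets of residues of its addable and removable nodes. Along the rim of each component these nodes alternate, beginning and ending with an addable one, and $j-i$ increases strictly. So all these residues are distinct, and

$$|A|=|R|+l .$$

For $y\in A$, let $\mu+y$ be $\mu$ with the addable node of residue $y$ added. A standard tableau is a way of building an $l$-partition one node at a time. Since addable nodes have distinct residues, we may identify a standard tableau with its sequence of residues $c=(c_1,\dots,c_n)$.

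We use two standard facts, which describe the objects $\tau$ and $\chi^\lambda$ in the statement. Both are also recalled in [Ma, §§2–3].

**(F1) The trace** [AK, BM, MM]. The elements $L_1^{a_1}\cdots L_n^{a_n}T_\sigma$, with $0\le a_k<l$ and $\sigma\in\mathfrak S_n$, form a basis of $H_n$. In particular $H_n\subset H_{n+1}$. The element $L_{n+1}$ commutes with $H_n$. The form $\tau$ is the coefficient of $1$ in this basis, and $\tau(gh)=\tau(hg)$.

**(F2) The modules** [AK]. Over $K$, the algebra $H_n$ is split semisimple. Its simple module $V^\lambda$ has a basis $(v_c)$ indexed by the standard tableaux of shape $\lambda$, with $L_kv_c=c_kv_c$.

By (F1), the form $\tau$ on $H_{n+1}$ restricts to the form $\tau$ on $H_n$. Multiplying a basis element of $H_n$ on the right by $L_{n+1}^a$ with $0<a<l$, or by $T_n$ with $n\geq 1$, gives a basis element of $H_{n+1}$ other than $1$. Hence, for all $g\in H_n$,

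$$\tau(gL_{n+1}^a)=0\quad(0<a<l),\qquad\qquad \tau(gT_n)=0\quad(n\ge1). \tag{3}$$

A trace on a split semisimple algebra is a linear combination of the irreducible characters. We may therefore write $\tau=\sum_\lambda w_\lambda\chi^\lambda$ on each $H_n$, with $w_\emptyset=1$. We must show that $w_\lambda S_\lambda=1$.

## 3. The recursion for the weights

**Proposition.** *For every $l$-partition $\mu$ of $n\ge0$, we have in $K(z)$*

$$\sum_{y\in A}\frac{w_{\mu+y}}{1-z/y}\;=\;w_\mu\,\frac{\prod_{x\in R}(1-z/x)}{\prod_{y\in A}(1-z/y)}. \tag{4}$$

*Proof.* Let $f(z)$ be the left side, and let $c$ be any standard tableau of shape $\mu$. Choose a polynomial in $n$ variables that is $1$ at $c$ and $0$ at every other standard tableau with $n$ nodes, of any shape. Let $E\in H_n$ be its value at $(L_1,\dots,L_n)$.

In the simple $H_n$-modules, $E$ fixes $v_c$ and kills all other basis vectors, so $\tau(E)=w_\mu$. In the simple $H_{n+1}$-modules, $E$ fixes the vectors $v_{(c,y)}\in V^{\mu+y}$ for $y\in A$, and kills all other basis vectors. Therefore

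$$\tau(Eg)=\sum_{y\in A}w_{\mu+y}\,g_y\qquad(g\in H_{n+1}),$$

where $g_y$ is the diagonal matrix entry of $g$ at $v_{(c,y)}$. We make three choices of $g$.

1. Take $g=1$. This gives $f(0)=w_\mu$.

2. Take $g=L_{n+1}^a$ with $0<a<l$. By (3), $\sum_y w_{\mu+y}\,y^a=0$. At $z=\infty$ we have $(1-z/y)^{-1}=-\sum_{a\ge1}y^az^{-a}$. So $f$ vanishes to order at least $l$ at infinity.

3. Given $x\in R$, choose $c$ with $c_n=x$ and take $g=T_n$. The diagonal entries of (2) give $(y-x)(T_n)_y=(q-1)y$, that is, $(T_n)_y=(q-1)/(1-x/y)$. By (3), $0=\tau(ET_n)=(q-1)f(x)$.

Thus the polynomial $f(z)\prod_{y\in A}(1-z/y)$ has degree at most $|A|-l=|R|$, vanishes on $R$, and has constant term $w_\mu$. It therefore equals $w_\mu\prod_{x\in R}(1-z/x)$. ∎

## 4. Proof of the theorem over $K$

We use induction on $|\lambda|$, starting from $w_\emptyset S_\emptyset=1$.

Let $\lambda\ne\emptyset$, and let $j$ be the largest part occurring in any of its components. Choose $s$ with $\lambda^s_1=j$, and let $(i,j)$ be the bottom node of column $j$ of $\lambda^s$. Remove this node to obtain $\mu$. Its residue is $y_0=q^{j-i}Q_s$. Put

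$$m_{tk}=(\mu^t)'_k,\qquad d_{tk}=j-i+m_{tk}-k,\qquad \langle d\rangle_t=1-q^dQ_s/Q_t .$$

Note that $d_{sk}>0$ for $k<j$, and $d_{sj}=-1$. So none of the $\langle d_{tk}\rangle_t$ with $k\le j$ is zero.

**The ratio of the weights.** For the sets $A$ and $R$ of $\mu$ we have

$$\frac{\prod_{y\in A}(1-z/y)}{\prod_{x\in R}(1-z/x)}=\prod_t\frac{\prod_{k=1}^{j+1}\big(1-zq^{m_{tk}-k+1}/Q_t\big)}{\prod_{k=1}^{j}\big(1-zq^{m_{tk}-k}/Q_t\big)}. \tag{5}$$

Indeed, column $1$ of $\mu^t$ always has an addable node. If $m_{tk}>m_{t,k+1}$, then column $k$ has a removable node and column $k+1$ has an addable one, and they give the displayed factors. If $m_{tk}=m_{t,k+1}$, neither node exists and the two corresponding factors cancel.

The numerator factor with $(t,k)=(s,j)$ is $1-z/y_0$, and $m_{t,j+1}=0$ for all $t$. Multiply (4) by $1-z/y_0$ and put $z=y_0$. By (5), this gives $w_\lambda=w_\mu/\rho$, where

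$$\rho=\underbrace{\prod_t\prod_{k<j}\frac{\langle d_{tk}+1\rangle_t}{\langle d_{tk}\rangle_t}}_{\rho_1}\ \cdot\ \underbrace{\prod_{t\ne s}\langle d_{tj}+1\rangle_t}_{\rho_2}\ \cdot\ \underbrace{\prod_t\frac{\langle -i\rangle_t}{\langle d_{tj}\rangle_t}}_{\rho_3}.$$

**The ratio of the hook products.** In passing from $\mu$ to $\lambda$, only row $i$ and column $j$ of component $s$ change length. So $P_\lambda/P_\mu$ has three contributions.

* *The row.* For $k<j$ and every $t$, the hook length $h^{st}_{ik}$ rises from $d_{tk}$ to $d_{tk}+1$. This contributes $\rho_1$.

* *The new node.* It has $h^{ss}_{ij}=1$, and $h^{st}_{ij}=d_{tj}+1$ for $t\ne s$. This contributes $(1-q)\rho_2$.

* *The column.* For every $t$ and $1\le k\le m_{tj}$, we have $\mu^t_k=j$ because $j$ is maximal. So $h^{ts}_{kj}$ rises from $i-k$ to $i-k+1$. The product telescopes:
$$\prod_{k=1}^{m_{tj}}\frac{1-q^{i-k+1}Q_t/Q_s}{1-q^{i-k}Q_t/Q_s}=\frac{1-q^{i}Q_t/Q_s}{1-q^{i-m_{tj}}Q_t/Q_s}=q^{m_{tj}}\frac{\langle -i\rangle_t}{\langle d_{tj}\rangle_t}.$$
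Over all $t$ this contributes $q^m\rho_3$, where $m=\sum_t m_{tj}$.

Thus $P_\lambda/P_\mu=(1-q)q^m\rho$. Also $N(\lambda)-N(\mu)=\binom{m+1}2-\binom m2=m$. By (1), $S_\lambda=\rho S_\mu$, and so

$$w_\lambda S_\lambda=w_\mu S_\mu=1. \qquad ∎$$

## 5. Arbitrary fields

The passage to a field $F$ is the usual specialisation argument. It covers positive characteristic and the case $q=1$.

Let $\mathcal Z=\mathbb Z[q^{\pm1},Q_0^{\pm1},\dots,Q_{l-1}^{\pm1}]$, and note that $S_\lambda\in\mathcal Z$. Over $\mathcal Z$, the pairing $(g,h)\mapsto\tau(gh)$ is perfect [MM]. The module $V^\lambda$ has a $\mathcal Z$-free form, the Specht module, which specialises to the simple module labelled by $\lambda$ in every semisimple specialisation [DJM].

By perfectness, the algebra over $\mathcal Z$ has a unique element $z_\lambda$ with $\tau(z_\lambda h)=\chi^\lambda(h)$ for all $h$. This characterisation is preserved by specialisation. Over any field for which $H_n$ is split semisimple, it shows that $z_\lambda$ is $s_\lambda$ times the central idempotent of $V^\lambda$. Hence $z_\lambda$ acts on $V^\lambda$ as the scalar $s_\lambda$.

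By §4, this scalar is $S_\lambda$ over $K$. So $z_\lambda$ acts as $S_\lambda$ on the Specht module over $\mathcal Z$, and therefore also over $F$. Thus $s_\lambda=S_\lambda$ in $F$, which completes the proof of the theorem. ∎

## References

[AK] S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994), 216–243.

[Ba] J. Bandlow, *An elementary proof of the hook formula*, Electron. J. Combin. 15 (2008), R45.

[BM] K. Bremke and G. Malle, *Reduced words and a length function for $G(e,1,n)$*, Indag. Math. 8 (1997), 453–469.

[Ch] M. Chlouveraki, *A cancellation-free formula for the Schur elements of the Ariki–Koike algebra*, arXiv:1101.1465.

[CJ] M. Chlouveraki and N. Jacon, *Schur elements for the Ariki–Koike algebra and applications*, J. Algebraic Combin. 35 (2012), 291–311; arXiv:1105.5910.

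[DJM] R. Dipper, G. James and A. Mathas, *Cyclotomic $q$-Schur algebras*, Math. Z. 229 (1998), 385–416.

[GIM] M. Geck, L. Iancu and G. Malle, *Weights of Markov traces and generic degrees*, Indag. Math. 11 (2000), 379–397.

[IMO] A. P. Isaev, A. I. Molev and A. F. Os'kin, *On the idempotents of Hecke algebras*, arXiv:0804.4214.

[K1] S. Kerov, *A $q$-analog of the hook walk algorithm for random Young tableaux*, J. Algebraic Combin. 2 (1993), 383–396.

[K2] S. Kerov, *Anisotropic Young diagrams and Jack symmetric functions*, arXiv:math/9712267.

[Ma] A. Mathas, *Matrix units and generic degrees for the Ariki–Koike algebras*, J. Algebra 281 (2004), 695–730; arXiv:math/0108164.

[MM] G. Malle and A. Mathas, *Symmetric cyclotomic Hecke algebras*, J. Algebra 205 (1998), 275–293.

[OP] O. V. Ogievetsky and L. Poulain d'Andecy, *Induced representations and traces for chains of affine and cyclotomic Hecke algebras*, arXiv:1312.6980.

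[Zh] D. Zhao, *The symbolical and cancellation-free formulae for Schur elements*, arXiv:1110.6069.
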